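\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}(2,\mathbf C)}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbf C)}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\HHH}{\mathbb H^3}
\newcommand{\Cinfty}{\mathbf C_\infty}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}

\begin{document}

\title[McShane's identity for $\SL$ representations]{McShane's identity for $\SL$ representations of bordered surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tan, Wong and Zhang extended the McShane--Mirzakhani identity from hyperbolic surfaces with geodesic boundary to classical Schottky groups. We show that, for orientable bordered surfaces of any genus, the identity holds for every representation into $\SL$ for which its series converge absolutely. We characterize these representations by three conditions on simple closed curves and pairs of pants. They need not be discrete or faithful, and may have accidental parabolics. As a consequence, Bowditch's conditions are equivalent to simple-stability for all these surfaces.
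\end{abstract}

\maketitle

\section{Introduction}

McShane \cite{McS} found a series in the lengths of the simple closed geodesics of a cusped hyperbolic surface whose sum does not depend on the hyperbolic structure. Versions for surfaces with geodesic boundary are due to Mirzakhani \cite{Mir} and, with cone points allowed, to Tan, Wong and Zhang \cite{TWZcone}. They are written in terms of two functions.

\begin{defn}
With the principal branch of the logarithm, put
\[
G(x,y,z)=\log\frac{e^{x}+e^{y+z}}{e^{-x}+e^{y+z}},\qquad
S(x,y,z)=\frac12\log\frac{\cosh z+\cosh(x+y)}{\cosh z+\cosh(x-y)}.
\]
\end{defn}

Let $M$ be a compact connected oriented surface with $\chi(M)<0$ and boundary components $\Delta_0,\dots,\Delta_m$, and let $\Gamma=\pi_1(M)$. A \emph{curve} is the isotopy class of a homotopically nontrivial simple closed curve; we use the same symbol for an element of $\Gamma$ representing it. Let $\PP$ be the set of unordered pairs of curves $\{\alpha,\beta\}$ which bound a pair of pants with $\Delta_0$, boundary components being allowed. For $1\le j\le m$ let $\mathcal B_j$ be the set of $\beta$ with $\{\Delta_j,\beta\}\in\PP$. Given $\rho:\Gamma\to\SL$, define the \emph{half length} $h(g)\in\mathbf C/2\pi i\mathbf Z$ by
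\[
2\cosh h(g)=-\tr\rho(g),\qquad \Re h(g)\ge0 .
\]
When there are two solutions we fix one for each curve. The identity in question is
\begin{multline}\label{eq:main}
\sum_{\{\alpha,\beta\}\in\PP}G\big(h(\Delta_0),h(\alpha),h(\beta)\big)\\
+\sum_{j=1}^m\sum_{\beta\in\mathcal B_j}S\big(h(\Delta_0),h(\Delta_j),h(\beta)\big)=h(\Delta_0)\mod \pi i .
\end{multline}

\begin{thm}[Tan--Wong--Zhang \cite{TWZ}]\label{thm:TWZ}
Suppose $\rho$ is a lift of a marked classical Schottky group, and $M$ is the surface of a fuchsian marking. Then the series in \eqref{eq:main} converge absolutely and \eqref{eq:main} holds.
\end{thm}

\begin{rmk}\hfill
\begin{enumerate}
\item[(i)] For the one-holed torus much more is known. Bowditch \cite{Bow} proved the cusped identity under two conditions on traces. Akiyoshi, Miyachi and Sakuma \cite{AMS1} allowed accidental parabolics, and Tan, Wong and Zhang \cite{TWZmarkoff,TWZnsc} treated other boundary traces and obtained necessary and sufficient conditions. The problem of extending this to other surfaces is raised in the introduction of \cite{TWZnsc}.
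\item[(ii)] In arbitrary genus, the identity has been extended to particular geometric classes of representations, such as quasifuchsian groups \cite{AMS2,Hua} and Hitchin and positive representations \cite{LM,HS}. See also \cite{KKT} for other rank one groups.
\item[(iii)] Bowditch's conditions are known to be equivalent to the stability condition of Minsky \cite{Min} for the one-holed torus \cite{LX,Ser} and the four-holed sphere \cite{MPT,Sch}. See \cite{CMS} for a recent survey.
\end{enumerate}
\end{rmk}

In this paper we determine, for every $M$, exactly when the series in \eqref{eq:main} converge absolutely, and we prove that the identity is then always true (Theorem \ref{thm:main}). There is a parallel statement when $\Delta_0$ is parabolic. The criterion is that every pair of pants is irreducible, no interior curve is elliptic, and only finitely many curves have trace below an explicit bound. The same argument extends the equivalence in (iii) to all $M$ (Theorem \ref{thm:stable}).

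Theorem \ref{thm:TWZ} was proved by analytic continuation, which cannot be used here because the set of representations in question is not known to be connected. The results in (i) depend on the Farey tessellation. We instead realize each simple arc by a pleated surface and take a short pants decomposition of that surface. This pairing of pleated surfaces with Bers' theorem is a standard device for Kleinian groups, going back to Thurston \cite{Thu} and Bonahon \cite{Bon}. Pleated surfaces were used to dominate indiscrete representations by Gupta and Su \cite{GS}. Under our conditions only finitely many short decompositions occur, and this gives enough control to build a boundary map on the set of simple rays. The summands are the increments of this map across McShane's gaps, a point of view found in \cite{AMS2,LM}.

The paper is arranged as follows. In \S\ref{s:pleated} we state the conditions and derive the basic estimate. In \S\ref{s:identity} we state the main theorem and prove that the conditions are sufficient, and in \S\ref{s:necessity} that they are necessary. Simple-stability is treated in \S\ref{s:stable}. The example in \S\ref{s:example} shows that irreducibility, which does not appear among the conditions of \cite{TWZnsc}, cannot be omitted.

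\section{Pleated surfaces and the Q-conditions}\label{s:pleated}

For the three-holed sphere, \eqref{eq:main} is an elementary identity with three terms, and we exclude this surface from now on. A curve is \emph{interior} if it is not parallel to $\partial M$. An \emph{arc} is an essential simple arc with ends on the boundary, up to isotopy. A \emph{pair of pants} is an embedded $\pi_1$-injective three-holed sphere, and its boundary curves are its \emph{cuffs}.

Fix $\rho:\Gamma\to\SL$ and $o\in\HHH$. Let $\ell(g)=2\Re h(g)$ be the translation length of $\rho(g)$, so that $e^{\ell(g)/2}-1\le|\tr\rho(g)|\le2\cosh(\ell(g)/2)$. Put
\[
B=\max\Big\{\sum_{j=0}^m\ell(\Delta_j),\ 2\pi|\chi(M)|\Big\}.
\]

\begin{defn}
The representation $\rho$ satisfies the \emph{Q-conditions} if
\begin{enumerate}
\item[(Q1)] for every pair of pants $P$, the group $\rho(\pi_1P)$ has no fixed point in $\Cinfty$;
\item[(Q2)] no interior curve $\gamma$ has $\tr\rho(\gamma)\in(-2,2)$;
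\item[(Q3)] only finitely many interior curves $\gamma$ have $|\tr\rho(\gamma)|\le2\cosh(B/2)$.
\end{enumerate}
\end{defn}

We will work with the following consequence of (Q3):
\begin{enumerate}
\item[(Q3$'$)] only finitely many pants decompositions of $M$ have $\ell\le B$ on all their curves.
\end{enumerate}

Under (Q1) no curve is sent to $\pm\mathrm{Id}$. If (Q2) also holds, each interior curve $\delta$ is therefore loxodromic or parabolic, and
\begin{equation}\label{eq:log}
d(o,\rho(\delta)^to)\ge2\log(1+|t|)-C_\delta\qquad(t\in\mathbf Z).
\end{equation}
We also note that if two isometries have no common fixed point in $\Cinfty$, the set of points moved at most a given distance by both is compact and convex. Indeed, it is closed and convex, and the endpoint of any ray in it would be fixed by both.

Let $W\subset M$ be a compact connected $\pi_1$-injective subsurface with $\chi(W)<0$. A \emph{framing} of $W$ is an equivariant assignment of a point $\xi(w)\in\Cinfty$ to each boundary component $w$ of the universal cover $\widetilde W$. It amounts to choosing a fixed point for each boundary curve of $W$. An \emph{ideal triangulation} of $W$ is a maximal family of disjoint distinct arcs of $W$.

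\begin{lem}[cf.\ \cite{Thu,GS}]\label{lem:pleated}
Assume {\rm(Q1)}. Let $\xi$ be a framing and $T$ an ideal triangulation of $W$. There is a finite area hyperbolic structure $X_T$ on $W$ in which each boundary curve $\Delta$ is a geodesic of length $\ell(\Delta)$, or a cusp if $\ell(\Delta)=0$, and there is a $\rho$-equivariant $1$-Lipschitz map $f_T:\widetilde X_T\to\HHH$. Each lifted edge, joining $w$ to $w'$ say, is a complete geodesic which $f_T$ maps isometrically onto the geodesic from $\xi(w)$ to $\xi(w')$. In particular, every curve $\gamma\subset W$ has length at least $\ell(\gamma)$ in $X_T$.
\end{lem}

\begin{proof}
A regular neighborhood of an edge and the boundary curves it meets is a pair of pants $P$. The group $\pi_1P$ is generated either by the stabilizers of $w$ and $w'$, or by the stabilizer of $w$ and an element taking $w$ to $w'$. Hence $\xi(w)\ne\xi(w')$ by (Q1).

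We may thus map each lifted triangle equivariantly onto the ideal triangle spanned by its three framing points, and pull back the metric. The holonomy around $\Delta$ shifts the horocycles about the corresponding ideal vertex by the amount that $\rho(\Delta)$ shifts the horospheres about the framing point, namely $\pm\ell(\Delta)$. So the metric completion $X_T$ has the stated boundary. The map preserves lengths of paths, and so extends to a $1$-Lipschitz map on $\widetilde X_T$.
\end{proof}

We use Bers' theorem in the following form.

\begin{thm}[Parlier \cite{Par}]\label{thm:bers}
A finite area orientable hyperbolic surface $X$, possibly with cusps and geodesic boundary, has a pants decomposition whose curves have length at most $\max\{\operatorname{length}(\partial X),\operatorname{area}(X)\}$.
\end{thm}

Let $P$ be a pair of pants. We call the boundary components of $\widetilde P$ \emph{walls}. A \emph{passage} is an ordered pair $(w,w')$ of distinct walls joined by a lift of an arc of $P$. Since $P$ has only six arcs, there are finitely many passages up to the action of $\pi_1P$.

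In a hyperbolic structure on $P$, each wall cuts off a closed interval of $\partial\HH$ on the side away from $\widetilde P$. For a cusp this interval is a point. A geodesic \emph{makes} the passage $(w,w')$ if it runs from the interval of $w$ to that of $w'$.

\begin{lem}\label{lem:pants}
Fix generators $\delta,u$ of $\pi_1P$ which represent cuffs, a passage $\sigma$, and $L>0$. There are $c,C>0$ such that the following hold for every hyperbolic structure on $P$ with cuff lengths in $[0,L]$.
\begin{enumerate}
\item[(i)] Each geodesic making $\sigma$ contains a point $p\in\widetilde P$ which is at distance at least $c$ from both walls of $\sigma$ and is moved at most $C$ by $\delta$ and by $u$.
\item[(ii)] If $\delta$ is a cusp, each point of the $\delta$-invariant lift of the horocycle of length $1$ has a $\langle\delta\rangle$-translate which is moved at most $C$ by $\delta$ and by $u$.
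\end{enumerate}
\end{lem}

\begin{proof}
Choose the holonomy to depend continuously on the cuff lengths, which range over the compact set $[0,L]^3$. The two intervals of $\sigma$ are disjoint and vary continuously, so the geodesics making $\sigma$ form a compact family. In the disc model, join the midpoints of the two complementary arcs of the circle by a geodesic, and let $p$ be its intersection with the given one. This point lies in $\widetilde P$, off the two walls, and varies continuously. So (i) follows by compactness. For (ii), argue in the same way with a fundamental segment of the horocycle.
\end{proof}

Now let $\QQ$ be a pants decomposition of $M$. Its walls and passages are those of all the lifted pairs of pants in $\widetilde M$. A lift of an arc, or of an interior curve not in $\QQ$, determines a sequence of passages, each starting at the wall where the previous one ends. The group $\Gamma$ acts freely on passages, with finitely many orbits. Choose orbit representatives, write each passage as $\sigma=g_\sigma\bar\sigma$ with $\bar\sigma$ a representative, and put
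\[
o_\sigma=\rho(g_\sigma)o .
\]

For each $\delta\in\QQ$ fix a wall $w_\delta$ with stabilizer $\langle\delta\rangle$, and representatives of the finitely many $\langle\delta\rangle$-orbits of passages starting or ending at $w_\delta$. Consecutive passages at a crossing of $\delta$ can be written uniquely as $\sigma=g\omega$ and $\sigma'=g\delta^t\omega'$, where $g\in\Gamma$ and $\omega,\omega'$ are such representatives. We call $t$ the \emph{twist} of the crossing. Thus
\begin{equation}\label{eq:step}
g_\sigma^{-1}g_{\sigma'}=b\,\delta^t\,b',\qquad\text{with $b,b'$ in a fixed finite subset of $\Gamma$.}
\end{equation}
A Dehn twist about $\delta$ changes the twist at each crossing of $\delta$ by $\pm1$ and leaves the other twists unchanged.

For the rest of this section assume (Q1), (Q2) and (Q3$'$). Let $\QQ_1,\dots,\QQ_r$ be the decompositions in (Q3$'$), and fix a framing $\xi$ of $M$.

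\begin{prop}\label{prop:track}
There are $c,D>0$, and an index $s(a)\in\{1,\dots,r\}$ for each arc $a$, with the following property. Suppose a lift of $a$ runs from the wall $w$ to the wall $w'$, with $\QQ_{s(a)}$-passages $\sigma_1,\dots,\sigma_n$ and twists $t_1,\dots,t_{n-1}$. Then the geodesic from $\xi(w)$ to $\xi(w')$ contains points $y_1,\dots,y_n$, in this order, such that
\[
d(y_k,o_{\sigma_k})\le D,\qquad d(y_k,y_{k+1})\ge\lambda(t_k),
\]
where $\lambda(t)=\max\{c,\ 2\log(1+|t|)-D\}$.
\end{prop}

\begin{proof}
Complete $a$ to an ideal triangulation $T$ of $M$. By Theorem \ref{thm:bers}, $X_T$ has a pants decomposition with lengths at most $B$. By Lemma \ref{lem:pleated} it is some $\QQ_s$, and we put $s(a)=s$.

In $\widetilde X_T$ the lifted edge makes the passages $\sigma_1,\dots,\sigma_n$ in order. Apply Lemma \ref{lem:pants}(i) to $\bar\sigma_k$ and translate by $g_{\sigma_k}$. This gives a point $p_k$ on the edge, and we put $y_k=f_T(p_k)$. A wall separates $p_k$ from $p_{k+1}$, and $f_T$ is isometric on the edge, so $d(y_k,y_{k+1})\ge c$.

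Since $f_T$ is equivariant and $1$-Lipschitz, $\rho(g_{\sigma_k})^{-1}y_k$ is moved at most $C$ by the images of two fixed generators of one of finitely many pants groups. By (Q1) it lies in a fixed compact set. This bounds $d(y_k,o_{\sigma_k})$. The logarithmic bound now follows from \eqref{eq:log} and \eqref{eq:step}, after enlarging $D$.
\end{proof}

\begin{cor}\label{cor:curves}
Let $\mu$ be a family of disjoint interior curves. There is an index $s$ such that each $\gamma\in\mu$ not in $\QQ_s$ has the following two properties. Every finite string of consecutive $\QQ_s$-passages of a lift of $\gamma$ occurs along a lift of an arc $a$ with $s(a)=s$; and
\begin{equation}\label{eq:length}
\ell(\gamma)\ge\sum\lambda(t),
\end{equation}
where the sum is over the crossings of $\gamma$ with $\QQ_s$.

Consequently, for every $K$ only finitely many interior curves have $|\tr\rho(\gamma)|\le K$. In particular {\rm(Q3)} holds.
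\end{cor}

\begin{proof}
Take an arc crossing every curve of $\mu$, and let $a_n$ be its image under $n$ Dehn twists about all these curves. Pass to a subsequence on which $s(a_n)=s$ is constant. In a fixed hyperbolic metric, suitable lifts of the $a_n$ converge to the axis of $\gamma$, which proves the first property. For a passage $\sigma$ of this axis, Proposition \ref{prop:track} then gives $d(o_\sigma,\rho(\gamma)^ko_\sigma)\ge k\sum\lambda(t)-2D$. Dividing by $k$ and letting $k\to\infty$ gives \eqref{eq:length}.

If $\ell(\gamma)$ is bounded, then either $\gamma$ belongs to some $\QQ_s$, or \eqref{eq:length} bounds both the number of crossings and their twists. By \eqref{eq:step} this leaves finitely many conjugacy classes.
\end{proof}

\section{McShane's identity under the Q-conditions}\label{s:identity}

When $\tr\rho(\Delta_0)=\pm2$, the functions $G$ and $S$ are replaced by their cusp versions.

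\begin{defn}
For $x\in\{0,\pi i\}$, put
\[
G_0(x,y,z)=\frac1{1+e^{x+y+z}},\qquad S_0(x,y,z)=\frac12\cdot\frac{\sinh y}{\cosh y+\cosh(x+z)} .
\]
\end{defn}

We say that a series converges absolutely only if all its terms are finite. Our main result is the following.

\begin{thm}\label{thm:main}
Let $M$ be a compact connected oriented surface with nonempty boundary and $\chi(M)<0$, other than the three-holed sphere. Let $\rho:\pi_1(M)\to\SL$ be any representation.
\begin{enumerate}
\item[(a)] Suppose $\tr\rho(\Delta_0)\ne\pm2$. The series in \eqref{eq:main} all converge absolutely if and only if $\rho$ satisfies the Q-conditions. In that case \eqref{eq:main} holds.
\item[(b)] Suppose $\tr\rho(\Delta_0)=\pm2$. The series in
\begin{multline}\label{eq:cusp}
\sum_{\{\alpha,\beta\}\in\PP}G_0\big(h(\Delta_0),h(\alpha),h(\beta)\big)\\
+\sum_{j=1}^m\sum_{\beta\in\mathcal B_j}S_0\big(h(\Delta_0),h(\Delta_j),h(\beta)\big)=\frac12
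\end{multline}
all converge absolutely if and only if $\rho$ satisfies the Q-conditions. In that case \eqref{eq:cusp} holds.
\end{enumerate}
\end{thm}

\begin{rmk}\hfill
\begin{enumerate}
\item[(i)] The Q-conditions do not single out $\Delta_0$. So convergence at one boundary component implies the identity at all of them.
\item[(ii)] Boundary curves may be loxodromic, parabolic or elliptic, and interior curves may be parabolic.
\item[(iii)] For the one-holed torus, \cite{TWZnsc} is sharper in two respects: the bound in (Q3) is $2$, and the identity holds modulo $2\pi i$. The latter is also shown in \cite{TWZ} for classical Schottky groups when $m=0$. We do not prove these refinements in general.
\end{enumerate}
\end{rmk}

In this section we assume (Q1), (Q2) and (Q3$'$), and prove convergence and the identities. In \S\ref{s:necessity} we deduce these three conditions from convergence. Together with Corollary \ref{cor:curves}, this proves the theorem. Put
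\[
\Sigma=\sum_{\{\alpha,\beta\}\in\PP}e^{-(\ell(\alpha)+\ell(\beta))/2}.
\]

\begin{lem}\label{lem:conv}
We have $\Sigma<\infty$.
\end{lem}

\begin{proof}
Assign to each $\{\alpha,\beta\}\in\PP$ an index $s$ by applying Corollary \ref{cor:curves} to its interior members. It suffices to sum over the pairs with a given index.

For $\delta\in\QQ_s$ let $m_\delta=i(\alpha,\delta)+i(\beta,\delta)$, and let $N=\sum m_\delta$. Each $m_\delta$ is even, since $\alpha$, $\beta$ and $\Delta_0$ together bound. Whenever $m_\delta>0$, mark two of these $m_\delta$ crossings, with twists $t_\delta,t_\delta'$. In \eqref{eq:length} use the logarithmic bound at the marked crossings and $\lambda\ge c$ at the others. The number of marked crossings is bounded, so
\[
e^{-(\ell(\alpha)+\ell(\beta))/2}\le Ce^{-cN/2}\prod_{m_\delta>0}\frac1{(1+|t_\delta|)(1+|t'_\delta|)} .
\]

Consider an orbit in $\PP$ of the group generated by the Dehn twists about $\QQ_s$, and carry the marked crossings along it. Twisting $k$ times about $\delta$ changes $t_\delta$ and $t'_\delta$ by $\pm k$. By the Cauchy--Schwarz inequality, the sum of the corresponding factor over $k\in\mathbf Z$ is at most $\sum_k(1+|k|)^{-2}$. So the pairs of index $s$ in this orbit contribute at most $C'e^{-cN/2}$.

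By Dehn's parametrization \cite[\S1.2]{PH}, multicurves with given intersection numbers $m_\delta$, and with no component in $\QQ_s$ or $\partial M$, fall into at most $\prod\max\{1,m_\delta\}$ orbits. The components in $\QQ_s$ or $\partial M$ can be chosen in boundedly many ways. Hence the number of orbits with a given $N$ is bounded by a polynomial in $N$, and the sum converges.
\end{proof}

We next recall McShane's gaps. Give the interior of $M$ a complete hyperbolic metric of finite area. This identifies $\Gamma$ with a fuchsian group, and we let $\Delta_0$ be represented by $d_0:\zeta\mapsto\zeta+1$. Write $g^+,g^-$ for the attracting and repelling fixed points of $g\in\Gamma$, which coincide if $g$ is parabolic. Let $A\subset\mathbf R$ be the set of cusp points $a$ such that the geodesic $(\infty,a)$ projects to a simple arc.

For $\{\alpha,\beta\}\in\PP$, write $d_0=uv$, where $u,v$ represent the two curves and generate the fundamental group of the pair of pants. If one of the curves is a boundary component, let it be $u$. Then $v^-<v^+<u^-\le u^+<v^-+1$. The \emph{gaps} of the pair are the integer translates of
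\[
\begin{array}{ll}
(v^+,u^-)\ \text{ and }\ (u^+,v^-+1)&\text{if both curves are interior},\\[2pt]
(v^+,v^-+1)&\text{otherwise}.
\end{array}
\]
We use the following facts, due to McShane \cite{McS} and Birman and Series \cite{BS}. The gaps are pairwise disjoint. Their complement $\Lambda\subset\mathbf R$ is the set of accumulation points of $A$, and has Hausdorff dimension zero. No $\zeta\in\Lambda$ is a cusp point, and each geodesic $(\infty,\zeta)$ with $\zeta\in\Lambda$ projects to a simple geodesic.

Boundary walls are now cusp points, so a framing $\xi$ is defined on $A\cup\{\infty\}$. We write $\Fix^+$ for the attracting fixed point of a loxodromic, or the fixed point of a parabolic.

\begin{lem}\label{lem:F}
For each $\zeta\in\Lambda$ the limit $F(\zeta)=\lim_{A\ni a\to\zeta}\xi(a)$ exists and differs from $\xi(\infty)$. The map $F$ is continuous and satisfies $F(\zeta+1)=\rho(d_0)F(\zeta)$. If $g^+\in\Lambda$, then $F(g^+)=\Fix^+\rho(g)$. Finally, $F(\Lambda)$ has Hausdorff dimension zero.
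\end{lem}

\begin{proof}
Use the upper half-space model with $\xi(\infty)=\infty$. Let $A_s\subset A$ correspond to the arcs of index $s$. Suppose $a\in A_s$ has passages $\sigma_k$, and write $o_{\sigma_k}=(z_k,\tau_k)$. The points $y_k$ of Proposition \ref{prop:track} descend the vertical line over $\xi(a)$, so
\begin{equation}\label{eq:cone}
|\xi(a)-z_k|\le C\tau_k,\qquad \tau_k\le C\tau_1e^{-ck}.
\end{equation}
Only finitely many first passages $\sigma_1$ occur for $a$ in a bounded interval.

Let $\zeta\in\Lambda\cap\overline{A_s}$. Put $w_0=\infty$, let $w_1,w_2,\dots$ be the $\QQ_s$-walls crossed by $(\infty,\zeta)$, and let $\sigma_k=(w_{k-1},w_k)$. We first show that $\xi(a)$ has a finite limit $F_s(\zeta)$ as $a\to\zeta$ in $A_s$.

\emph{Case 1: infinitely many walls are crossed.} For each $k$, all $a\in A_s$ near $\zeta$ begin with the passages $\sigma_1,\dots,\sigma_k$. By \eqref{eq:cone} the limit exists in $\mathbf C$ and equals $\lim o_{\sigma_k}$.

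\emph{Case 2: there is a last wall $w_n$.} The walls $w$ beyond $w_n$ for which $(w_n,w)$ is a passage form finitely many orbits under the stabilizer of $w_n$. Their intervals are disjoint and accumulate only at the ends of $w_n$. Every $a\in A_s$ near $\zeta$ lies in one of these intervals. Hence a single one, belonging to $w$ say, contains $\zeta$ and all $a\in A_s$ near $\zeta$. Since $\zeta$ is not a cusp point and $w$ is not crossed, $\zeta=g^+$ for a generator $g$ of the stabilizer of $w$.

The passage of $a$ following $(w_n,w)$ has the form $g^t\omega$, with $\omega$ in a finite set and $t\to+\infty$ as $a\to\zeta$. The points $\rho(g)^to_\omega$ tend to $\Fix^+\rho(g)$, and by \eqref{eq:cone} they stay in a bounded Euclidean region. So their heights tend to zero, and \eqref{eq:cone} gives $\xi(a)\to\Fix^+\rho(g)\ne\infty$.

\emph{Independence of $s$.} Suppose first that $\zeta=g^+$ for some $g\ne1$. In Case 1 the geodesic is asymptotic to the axis of $g$, so $\sigma_{k+p}=g\sigma_k$ for some $p>0$ and all large $k$. Thus $F_s(\zeta)=\lim_n\rho(g)^no_{\sigma_k}=\Fix^+\rho(g)$. Case 2 gave the same value.

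Suppose now that $\zeta$ is not a fixed point, so that Case 1 applies. We claim that the twists are bounded. Otherwise there are crossings of one curve $\delta$ with $|t|\to\infty$. Translate the geodesic so that the passages at such a crossing become $\delta^{-\lfloor t/2\rfloor}\omega$ and $\delta^{\lceil t/2\rceil}\omega'$. These translates all cross $w_\delta$, and they converge to it. So two of them cross each other, which contradicts simplicity.

By \eqref{eq:step}, the sequence $g_{\sigma_k}$ therefore has bounded steps in $\Gamma$. By Lemma \ref{lem:pants}(i) for our fixed metric, the images under $g_{\sigma_k}$ of a base point of $\HH$ follow the geodesic towards $\zeta$ at bounded distance. The sequences obtained from two indices thus lie at finite Hausdorff distance in $\Gamma$. So do their images under $g\mapsto\rho(g)o$, and these have the same limit.

Since $A$ is the union of finitely many $A_s$, the limit $F(\zeta)$ exists. Its continuity and equivariance follow from its definition as a limit.

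\emph{Dimension.} We may discard the countably many fixed points and restrict to $[0,1]$. Let $\zeta\in\Lambda\cap\overline{A_s}$ be one of the remaining points, and let $I_k$ be the interval cut off by $w_k$ which contains $\zeta$. The pair $(w_k,w_{k+1})$ is the image of one of finitely many passages under an element of word length $O(k)$, and generators act on the circle by bi-Lipschitz maps. Since $\zeta\in I_{k+1}$, there is an integer $N$ with
\[
\operatorname{dist}(\zeta,\mathbf R\setminus I_k)\ge e^{-Nk}\qquad\text{for all }k\ge1 .
\]
Let $\Lambda_{s,N}$ be the set of such $\zeta$. Two of its points at distance less than $e^{-Nk}$ share their first $k$ passages, so by \eqref{eq:cone} their images are within $C'e^{-ck}$. Hence $F$ is H\"older on $\Lambda_{s,N}$, and $F(\Lambda_{s,N})$ has dimension zero. There are countably many of these sets.
\end{proof}

\begin{lem}\label{lem:sum}
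Let $\phi:\mathbf R\to\mathbf C$ be continuous, and affine with increment $\theta_I$ on each gap $I$. Let $\zeta\in\Lambda$. If $\phi(\Lambda)$ has Hausdorff dimension zero and $\sum|\theta_I|<\infty$, then $\phi(\zeta+1)-\phi(\zeta)=\sum\theta_I$. Both sums are over the gaps in $[\zeta,\zeta+1]$.
\end{lem}

\begin{proof}
Taking real and imaginary parts, we may assume $\phi$ is real. For $p<q$ in $\Lambda$, the interval between $\phi(p)$ and $\phi(q)$ is covered by the null set $\phi(\Lambda)$ and the images of the gaps in $[p,q]$. Hence $|\phi(q)-\phi(p)|\le\sum_{I\subset[p,q]}|\theta_I|$. Remove finitely many gaps from $[\zeta,\zeta+1]$ and apply this to the remaining intervals. The difference between $\phi(\zeta+1)-\phi(\zeta)$ and the partial sum is then bounded by the tail of $\sum|\theta_I|$.
\end{proof}

\begin{proof}[Proof of convergence and of the identities]
Let $d_0=uv$ be as above, and put $x=h(d_0)$, $y=h(u)$, $z=h(v)$. Let $U^\pm$ and $V^\pm$ be the fixed points of $\rho(u)$ and $\rho(v)$ belonging to the eigenvalues $-e^{\pm y}$ and $-e^{\pm z}$. By (Q1), none of them is fixed by $\rho(d_0)$. By Lemma \ref{lem:F}, $F$ sends those of $v^+,u^-,u^+,v^-+1$ which are gap endpoints to $V^+,U^-,U^+,\rho(d_0)V^-$ respectively.

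If $p$ and $q$ are eigenvectors of $\rho(u)$ and $\rho(v)$, with eigenvalues $\kappa_u$ and $\kappa_v$, then
\begin{equation}\label{eq:det}
\det(p,\rho(d_0)q)=\det(\rho(u)^{-1}p,\rho(v)q)=\kappa_u^{-1}\kappa_v\det(p,q).
\end{equation}

(a) Conjugate so that $\rho(d_0)=-\operatorname{diag}(e^x,e^{-x})$. Then \eqref{eq:det} gives
\[
U^\mp\,(e^{-x}+e^{z\pm y})=V^+\,(e^{x}+e^{z\pm y}).
\]
The two brackets cannot both vanish, and $U^\mp,V^+\notin\{0,\infty\}$, so neither vanishes. Thus $G=G(x,y,z)$ and $S=S(x,y,z)$ are finite, and
\[
U^-/V^+=e^{G},\qquad U^+/U^-=e^{2S},\qquad \rho(d_0)V^-/U^+=e^{G}.
\]
The third equation is the first one for the factorization $d_0=(d_0vd_0^{-1})u$. Apart from finitely many terms, $G=O(|e^{-y-z}|)$, and $S=O(|e^{-z}|)$ when $u$ is a boundary curve. So all the series converge absolutely, by Lemma \ref{lem:conv}.

For a gap $I$ put $\theta_I=G$ if both curves of its pair are interior, and $\theta_I=2G+2S$ otherwise. Then $F$ is multiplied by $e^{\theta_I}$ across $I$, and the sum of the $\theta_I$ over one period is twice the left side of \eqref{eq:main}.

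The values of $F$ at gap endpoints do not depend on the framing, and these points are dense in $\Lambda$. So $F$ does not depend on the framing. Applying Lemma \ref{lem:F} with $\xi(\infty)=\infty$ and with $\xi(\infty)=0$ shows that $F$ omits both $\infty$ and $0$.

Extend $F$ over each gap $I$ so that $\log F$ is affine with increment $\theta_I$. The extension is continuous because $\theta_I\to0$. Let $\phi:\mathbf R\to\mathbf C$ be a continuous logarithm of it. Then $\phi(\Lambda)$ has dimension zero, and $\phi(\zeta+1)-\phi(\zeta)=2x$ modulo $2\pi i$. Lemma \ref{lem:sum} gives $\sum\theta_I=2x$ modulo $2\pi i$, which is \eqref{eq:main}.

(b) By (Q1), $\rho(d_0)$ is parabolic. Conjugate so that $\rho(d_0)=-e^x\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, where $e^x=\pm1$. Now \eqref{eq:det} gives $(U^\mp-V^+)(1+e^{x+z\pm y})=1$, whence
\[
U^--V^+=G_0,\qquad U^+-U^-=2S_0,\qquad \rho(d_0)V^--U^+=G_0 .
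\]
Absolute convergence follows as before. Apply Lemma \ref{lem:sum} to the affine extension of $F$ itself. Twice the left side of \eqref{eq:cusp} then equals $F(\zeta+1)-F(\zeta)=1$.
\end{proof}

\begin{cor}
Suppose $\rho$ is a lift of a discrete, faithful, geometrically finite representation into $\PSL$. Then \eqref{eq:main} or \eqref{eq:cusp} holds, according to the trace of $\Delta_0$, with absolute convergence. In particular \eqref{eq:main} holds for every Schottky group, classical or not, and every isomorphism of it with $\pi_1(M)$.
\end{cor}

\begin{proof}
A free group of rank two is not solvable, which gives (Q1). A torsion-free discrete group has no elliptics, which gives (Q2). The quotient manifold has finitely many cusps and finitely many closed geodesics of bounded length. Since curves are not proper powers in $\Gamma$, this gives (Q3).
\end{proof}

\section{Necessity of the Q-conditions}\label{s:necessity}

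Put $\kappa=e^{y+z}$, so that $|\kappa|\ge1$. We have $e^G-1=2\sinh x/(e^{-x}+\kappa)$ and $G_0=1/(1+e^x\kappa)$. Thus absolute convergence of the first series in \eqref{eq:main} or \eqref{eq:cusp} implies $\Sigma<\infty$. The following proposition therefore completes the proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:nec}
If $\Sigma<\infty$, then {\rm(Q1)}, {\rm(Q2)} and {\rm(Q3$'$)} hold.
\end{prop}

\begin{proof}
We use the following families in $\PP$. Let $P$ be a pair of pants with an interior cuff $\delta$, and let $e$ be a simple path from $\Delta_0$ to $\delta$ which meets $P$ only at its endpoint. Continue $e$ through $P$ to another cuff $u$, so that $\pi_1P=\langle\delta,u\rangle$. A regular neighborhood of $\Delta_0$, $u$ and the continued path is a pair of pants. Its third cuff is $d_0u$, for a suitable orientation of $u$, and has intersection number two with $\delta$. Twisting about $\delta$ gives distinct pairs
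\begin{equation}\label{eq:family}
\{u,\beta_k\}\in\PP,\qquad \beta_k=d_0\,\delta^ku\,\delta^{-k}\qquad(k\in\mathbf Z).
\end{equation}

\emph{Proof of} (Q1). If $Y,Z\in\SL$ are upper triangular, then $\|Y^kZY^{-k}\|=O(|k|)$ either as $k\to+\infty$ or as $k\to-\infty$. If $Y$ is loxodromic, this norm is bounded in one of the two directions.

Suppose $\rho(\pi_1P')$ has a fixed point for some pair of pants $P'$. If no cuff of $P'$ is parallel to $\Delta_0$, form \eqref{eq:family} with $P=P'$, and apply the remark to $\rho(\delta)$ and $\rho(u)$. If $\Delta_0$ is a cuff of $P'$ and $M$ is not the one-holed torus, choose $P$ on the other side of some cuff $\delta$ of $P'$, and choose $e\subset P'$. Then $\beta_k$ is conjugate to $(\delta^{-k}d_0\delta^k)u$, and we apply the remark to $\rho(\delta)$ and $\rho(d_0)$. In both cases $\tr\rho(\beta_k)=O(|k|)$ in one direction. So $\Sigma$ dominates a harmonic series, a contradiction.

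For the one-holed torus, $\pi_1P'=\langle a,bab^{-1}\rangle$ for some basis $a,b$ of $\Gamma$. If the fixed point is also fixed by $\rho(b)$, then $\rho$ is triangular, with a diagonal character $\psi$. Then $\log|\psi(a^pb^q)|$ is bounded for infinitely many coprime pairs $(p,q)$. Otherwise $\rho(b)$ carries one fixed point of $\rho(a)$ to the other. When $\rho(a)$ is diagonalized, $\rho(b)$ then has a zero diagonal entry, so $\tr\rho(a^kb)$ is bounded in one direction. Either way infinitely many curves $\alpha$ have bounded trace, and each gives a pair $\{\alpha,\alpha\}\in\PP$. This is again a contradiction.

\emph{Proof of} (Q2). Suppose an interior curve $\delta$ is elliptic. Some arc from $\Delta_0$ to itself crosses $\delta$, and hence so does a cuff of the pair of pants it determines. The powers of $\rho(\delta)$ are bounded. So twisting about $\delta$ gives infinitely many pairs in $\PP$ with bounded traces, which is impossible.

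\emph{Proof of} (Q3$'$). Suppose there is an infinite sequence of distinct decompositions with $\ell\le B$. Since $\Sigma<\infty$, we may pass to a subsequence in which they share the pair of pants containing $\Delta_0$. Pass to a further subsequence for which a connected union $W\supset\Delta_0$ of shared pairs of pants is as large as possible. Then $W\ne M$. Let $W'$ be the closure of a component of $M\setminus W$, and $\delta$ a component of $W\cap W'$. By maximality, the decompositions contain infinitely many distinct pairs of pants $P_n\subset W'$ adjacent to $\delta$.

Fix a path $e\subset W$ from $\Delta_0$ to $\delta$. Each pair of pants $P\subset W'$ adjacent to $\delta$ gives an element $u_P$ and a family \eqref{eq:family}. Different $P$ give disjoint families, because the arc $\beta_k\cap W'$ determines $P$.

Let $L\ge B$ be at least the bound of Theorem \ref{thm:bers} for $W'$ with boundary lengths given by $\ell$. Let $C_1$ be a constant $C$ of Lemma \ref{lem:pants} for this $L$. The generating pairs $(\delta,u_P)$ have finitely many topological types, so one constant serves for all $P$. Put
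\[
Y_P=\{y\in\HHH:\ d(y,\rho(\delta)y)\le C_1,\ d(y,\rho(u_P)y)\le C_1\}.
\]
By (Q1) this set is compact and convex. Lemmas \ref{lem:pleated} and \ref{lem:pants}(i), applied to $P_n$, show that $Y_{P_n}\neq\emptyset$. For $y\in Y_P$ we have $\ell(u_P)\le C_1$ and
\[
\ell(\beta_k)\le d(o,\rho(d_0)o)+2d(o,\rho(\delta)^ky)+C_1 .
\]
Hence, for any choice of points $y_P$ in the nonempty sets $Y_P$,
\begin{equation}\label{eq:weights}
\sum_P\sum_{k\in\mathbf Z}e^{-d(o,\rho(\delta)^ky_P)}<\infty .
\end{equation}
If $\rho(\delta)$ is loxodromic, all the $Y_P$ lie in a fixed neighborhood of its axis. The inner sums are then bounded below, a contradiction.

So we may assume that $\rho(\delta)$ is $z\mapsto z+1$ in the upper half-space, and take $o=(0,1)$. Let $y_P=(z_P,\tau_P)$ be a highest point of $Y_P$, and put $\eta_P=\Im z_P$. Since $\rho(\delta)$ moves $y_P$ at most $C_1$, we have $\tau_P\ge\tau_0$ for a fixed $\tau_0>0$. Also
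\[
e^{-d(o,\rho(\delta)^ky_P)}\ge\frac{\tau_P}{|z_P+k|^2+\tau_P^2+1}.
\]
Summing over the $k$ with $|\Re z_P+k|\le|\eta_P|+\tau_P+1$, we deduce from \eqref{eq:weights} that
\begin{equation}\label{eq:heights}
\sum_P\frac{\tau_P}{|\eta_P|+\tau_P}<\infty .
\end{equation}

Let $J_P=[\eta_P-2\tau_P,\eta_P+2\tau_P]$. A geodesic segment reaches a height of at least half the horizontal distance between its ends. So by convexity every $(z,\tau)\in Y_P$ has $\Im z\in J_P$. By \eqref{eq:heights}, $\tau_P\le|\eta_P|/4$ for all but finitely many $P$, and then
\[
\int_{J_P}\frac{d\eta}{1+|\eta|}\le\frac{10\,\tau_P}{|\eta_P|+\tau_P}.
\]
Therefore $\bigcup_PJ_P$ has finite measure for $d\eta/(1+|\eta|)$, and every interval contained in it is bounded.

Fix a framing of $W'$. Given an oriented arc $a$ of $W'$ starting on $\delta$, lift it to start at the wall fixed by $\delta$. Let $\eta(a)$ be the imaginary part of the framing point at its other end; this does not depend on the lift. For an ideal triangulation $T$ of $W'$, Theorem \ref{thm:bers} gives a pair of pants $P(T)$ in $X_T$ which is adjacent to the cusp $\delta$ and has cuff lengths at most $L$. Apply Lemma \ref{lem:pants}(ii) at the point where an edge $a$ meets the horocycle. It shows that $f_T$ maps some lift of $a$ to a vertical line meeting $Y_{P(T)}$. Hence
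\begin{equation}\label{eq:edge}
\eta(a)\in J_{P(T)}\quad\text{for every edge $a$ of $T$ starting on $\delta$.}
\end{equation}
Triangulations related by a flip share an edge starting on $\delta$, and any two triangulations are related by a sequence of flips \cite{Hat}. So $\bigcup_TJ_{P(T)}$ is an interval, and is therefore bounded. Thus $|\eta(a)|\le R$ for some $R$ and all $a$.

Finally, let $a_n$ be the arc of $P_n$ from $\delta$ to itself. The argument for \eqref{eq:edge}, applied to a triangulation of $P_n$ containing $a_n$, gives $\eta(a_n)\in J_{P_n}$. So $|\eta_{P_n}|\le R+2\tau_{P_n}$. The terms of \eqref{eq:heights} belonging to the $P_n$ are then at least $\tau_0/(R+3\tau_0)$, a contradiction.
\end{proof}

\section{Simple-stability}\label{s:stable}

Call $\rho$ a \emph{Bowditch representation} if no interior curve has trace in $[-2,2]$ and, for each $K$, only finitely many interior curves have $|\tr\rho(\gamma)|\le K$; compare \cite{Bow,MPT,MP}. Call $\rho$ \emph{simple-stable} if the orbit map $g\mapsto\rho(g)o$ sends the axes of the interior curves in the Cayley tree of $\Gamma$ to quasigeodesics with uniform constants \cite{Min,Sch}.

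\begin{thm}\label{thm:stable}
For $M$ and $\rho$ as in Theorem \ref{thm:main}, the following are equivalent:
\begin{enumerate}
\item[(i)] $\rho$ is a Bowditch representation;
\item[(ii)] $\rho$ is simple-stable;
\item[(iii)] the series in Theorem \ref{thm:main} converge absolutely, and no interior curve has trace $\pm2$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). If (Q1) failed, its proof in \S\ref{s:necessity} would give infinitely many curves of bounded trace, since $\rho(\delta)$ is now loxodromic. So the Q-conditions hold, and (iii) follows from Theorem \ref{thm:main}. Conversely, (iii) implies (i) by Theorem \ref{thm:main} and Corollary \ref{cor:curves}. Also (ii) implies (i), since it bounds $\ell(\gamma)$ below by a positive multiple of the cyclically reduced word length.

It remains to deduce (ii) from (i). The finitely many curves of the $\QQ_s$ are loxodromic, so their axes map to quasigeodesics. For any other interior curve $\gamma$, take $s$ from Corollary \ref{cor:curves}, and let $\sigma_k$, $k\in\mathbf Z$, be the passages of its lift. Join $g_{\sigma_k}$ to $g_{\sigma_{k+1}}$ in the Cayley tree by the path spelled by the word $b\delta^{t_k}b'$ in \eqref{eq:step}. Since $\rho(\delta)$ is loxodromic, these paths map to quasigeodesics with uniform constants.

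For any finite range of $k$, Proposition \ref{prop:track} gives points $y_k$ in order along a geodesic, with $d(y_k,o_{\sigma_k})\le D$ and $d(y_k,y_{k+1})\ge c$. It follows that $d(y_k,y_{k+1})$ is at least a fixed positive multiple of the length of the $k$th path. By the stability of quasigeodesics, the image of that path stays uniformly close to $[y_k,y_{k+1}]$. Adding distances along the geodesic shows that the concatenation of the paths maps to a quasigeodesic with uniform constants. This concatenation passes through $\gamma^ng_{\sigma_0}$ for every $n\in\mathbf Z$, so it covers the axis of $\gamma$ in the tree. This proves (ii).
\end{proof}

Simple-stability is an open condition, and the mapping class group acts properly discontinuously on the simple-stable characters, by Minsky's argument \cite{Min}; see \cite[\S1.1]{Sch}. By Theorem \ref{thm:stable}, the Bowditch characters therefore form an open domain of discontinuity for every $M$.

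In particular, the holonomy of a cusped hyperbolic structure has a neighborhood in $\operatorname{Hom}(\Gamma,\SL)$ on which the Q-conditions hold. The trace of $\Delta_0$ is a nonconstant holomorphic function there. So this neighborhood contains indiscrete representations, with $\Delta_0$ elliptic of infinite order, and \eqref{eq:main} holds for these as well.

\section{An example: The four-holed sphere}\label{s:example}

For the one-holed torus, the criterion of \cite{TWZnsc} consists only of (Q2) and a finiteness condition. The following example shows that such a criterion fails for the four-holed sphere.

Let $M$ be the four-holed sphere, with generators $d_1,d_2,d_3$ representing $\Delta_1,\Delta_2,\Delta_3$ and $d_0=d_1d_2d_3$. Put
\[
\rho(d_1)=\begin{pmatrix}i&-2i\\0&-i\end{pmatrix},\quad
\rho(d_2)=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad
\rho(d_3)=\begin{pmatrix}i&0\\2i&-i\end{pmatrix}.
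\]
These are the half turns about the sides of the ideal triangle with vertices $0,1,\infty$, and $\tr\rho(d_0)=-4i$.

Replacing $\Delta_1,\Delta_2,\Delta_3$ by cone points of order two gives an orbifold which is double covered by the one-holed torus. The interior curves of $M$ correspond bijectively to those of the torus. The torus group is mapped isomorphically onto the level two congruence subgroup of $\mathrm{PSL}(2,\mathbf Z)$, which is torsion-free and geometrically finite. Hence (Q2) holds, and for every $K$ only finitely many interior curves have $|\tr\rho(\gamma)|\le K$.

However, $\rho(d_1)$ and $\rho(d_2)$ both fix $\infty$, so (Q1) fails. The divergence predicted by Theorem \ref{thm:main} can be seen directly. With $\delta=d_1d_2$, the curves $\beta_k=\delta^kd_2\delta^{-k}d_3$ satisfy
\[
\{\Delta_1,\beta_k\}\in\PP,\qquad\tr\rho(\beta_k)=8k-2 .
\]
The corresponding terms of the first series in \eqref{eq:main} have size comparable to $1/|k|$, so that series does not converge absolutely.

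\end{document}
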